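\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb C}

\title{A determinant proof of the local inequality\\ for $cA_k$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the $4n^2/(k+1)$-inequality of Krylov, Okada and Paemurru for $cA_k$ singularities. It consists of computing one triangular determinant and bounding its order of vanishing from below. It uses no classification of divisorial contractions, no inversion of adjunction, no resolution of singularities and no earlier local inequality. The case $k=0$ is the $4n^2$-inequality for smooth points.
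\end{abstract}

{\small
\noindent 2020 \textit{Mathematics Subject Classification}. 14E08, 14J30, 14B05, 14C17.

\noindent\textit{Keywords}. Birational rigidity, compound Du Val, discrepancy, determinant method.\par}

\tableofcontents

\section{Introduction}

A proof of birational rigidity by the Noether--Fano method comes down to controlling the non-canonical centers of mobile linear systems on a Fano variety.

\begin{definition}
Let $\mathcal M$ be a mobile linear system of Cartier divisors on a normal Gorenstein variety $X$, and let $n$ be a positive rational number. A point $P\in X$ is a \emph{non-canonical center} of $(X,\frac1n\mathcal M)$ if some prime divisor $E$ over $X$ with center $P$ satisfies
\[
v_E(D)>n\,a_E(X)\qquad\text{for all }D\in\mathcal M.
\]
Here $v_E$ is the valuation of $E$ and $a_E(X)$ is its discrepancy.
\end{definition}

Points are usually excluded by showing that two general members of $\mathcal M$ would have to meet there with large multiplicity. At a smooth point of a $3$-fold, the multiplicity exceeds $4n^2$ (\cite[Corollary~3.4]{Cor00}, \cite[Chapter~2]{Puk13}). At an isolated $cA_1$-point, it exceeds $2n^2$ (\cite[Theorem~1.2]{KOPP24}). Krylov, Okada and Paemurru extended these bounds to all isolated $cA_k$-points in \cite[Theorem~1.3]{KOP25}. We give a new proof of their theorem. It does not need the singularity to be isolated, and it includes smooth points as the case $k=0$.

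\begin{theorem}[= Theorem~\ref{thm:main}]\label{thm:intro}
Let $k\ge0$, and assume that a $cA_k$-point $P\in X$ is a non-canonical center of $(X,\frac1n\mathcal M)$, where $\mathcal M$ is a mobile linear system of Cartier divisors and $n\in\mathbb Q_{>0}$. Then two general members $D_1,D_2$ of $\mathcal M$ satisfy
\[
\mult_P(D_1\cdot D_2)>\frac{4}{k+1}\,n^2.
\]
\end{theorem}

\subsection{Approach via a determinant}

Write $X$ as $xy=g(z,t)$, where $t$ defines a general hyperplane section and $g$ is monic of degree $k+1$ in $z$. Along any prime divisor $E$ over $P$ there are coordinates $s,u,w$, with $E=(s=0)$, in which the map to $X$ is triangular: $t$ depends only on $s$, and $x$ depends only on $s$ and $u$.

We expand the monomials $x^iy^jz^l$, for $i+j\le M$ and $l\le k$, in powers of $u$ and $w$, and we form a determinant from their coefficients. Its order in $s$ can be estimated in two ways. After column operations the matrix is triangular, and this gives an upper bound in terms of $a_E(X)$. Expanding the same monomials in powers of the equations of $D_1$ and $D_2$ gives a lower bound in terms of $v_E(D_i)$ and $\mult_P(D_1\cdot D_2)$. The theorem follows on letting $M\to\infty$.

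The results we quote are the Morse lemma with parameters, Weierstrass preparation, the residue formula for the canonical form of a hypersurface, and textbook facts about local rings and multiplicities.

\subsection{Other works on local inequalities}

The proof in \cite{KOP25} starts from the classification of divisorial contractions to $cA_k$-points, for which see \cite[Section~2.4]{KOP25}. It then applies a weighted version of an inequality of Fulton and Lazarsfeld to each contraction on the list.

The shortest earlier argument that we know is that of Chang, Chen and Okada \cite[Theorems~2.1 and~2.2]{CCO26}. They state the $3$-fold result for $cD$ and $cE$ points, but their proof applies equally to $cA_k$-points. They restrict to a general hyperplane section by inversion of adjunction, pull back to the smooth cover of this Du Val surface by \cite[Proposition~5.20]{KM98}, and apply Corti's inequality \cite[Theorem~3.1]{Cor00}. With these three results granted, the deduction takes fewer lines than ours. The difficulty, however, is contained in them. Inversion of adjunction rests on log resolutions, Kawamata--Viehweg vanishing and the connectedness theorem (see \cite[Section~5.4]{KM98}), and Corti's inequality is already the $4n^2$-inequality for surfaces. The determinant replaces this whole chain by linear algebra over $\CC[[s]]$. We do not treat $cD$ or $cE$ points, or the bounds for individual contractions in \cite[Theorem~3.7]{KOP25}.

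Several of our ideas come from other subjects. The lower bound in Lemma~\ref{lem:lower} is the basic estimate of the determinant method of Bombieri--Pila \cite{BP89}, in the non-archimedean form of Heath-Brown \cite{HB02} and Salberger \cite{Sal07}. The determinant itself is a generalized Wronskian. The comparison of a discrepancy with an average order of vanishing of a basis is modelled on the volume bounds of Fujita \cite{Fuj18} and Liu \cite{Liu18} in K-stability. Lemma~\ref{lem:E} is a variant of the description of plane valuations by Puiseux series (see \cite[Chapter~4]{FJ04}).

\section{Preliminaries}

We work over $\CC$. Throughout, $P\in X$ is a \emph{$cA_k$-point}: a germ of a normal $3$-fold whose general hyperplane section through $P$ is analytically isomorphic to $(xy=z^r)\subset\CC^3$, where
\[
r:=k+1.
\]
Thus $X$ is a hypersurface germ. We denote by $\mathfrak m$ the maximal ideal of $\mathcal O_{X,P}$ and by $R$ the completion of $\mathcal O_{X,P}$.

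A \emph{prime divisor over $P$} is a prime divisor $E$ on a normal variety $Y$, together with a birational morphism $\varphi\colon Y\to X$ such that $\varphi(E)=P$. Its discrepancy $a_E(X)$ is the order along $E$ of $\varphi^*\omega$, where $\omega$ is any generator, algebraic or analytic, of the canonical sheaf of $X$ at $P$.

\subsection{General hyperplane sections}

The two lemmas of this subsection are standard.

\begin{lemma}\label{lem:mult}
Let $D_1,D_2$ be effective Cartier divisors through $P$ with no common component, with local equations $f_1,f_2$. For general $t\in\mathfrak m$,
\[
\mult_P(D_1\cdot D_2)=\dim_\CC R/(f_1,f_2,t).
\]
\end{lemma}

\begin{proof}
As $X$ is Cohen--Macaulay, $A:=\mathcal O_{X,P}/(f_1,f_2)$ is Cohen--Macaulay of dimension one, and $D_1\cdot D_2$ is the cycle of the scheme $D_1\cap D_2$. So the left-hand side is the Hilbert--Samuel multiplicity of $A$ \cite[Theorem~14.7]{Mat86}. A general $t$ generates a reduction of the maximal ideal of $A$, so this multiplicity is the length of $A/tA$ \cite[Theorems~14.13, 14.14 and~17.11]{Mat86}.
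\end{proof}

\begin{lemma}\label{lem:X}
A general $t\in\mathfrak m$ is part of an analytic embedding $(x,y,z,t)$ of $P\in X$ into $\CC^4$ with image
\[
xy=g(z,t),
\]
where $g\in\CC\{t\}[z]$ is monic of degree $r$ in $z$. The canonical sheaf is generated at $P$ by $\omega:=x^{-1}\,dx\wedge dz\wedge dt$.
\end{lemma}

\begin{proof}
Lifting coordinates from the section $(t=0)$, we write $X=(F=0)$ with $F(x,y,z,0)=xy-z^r$. By the Morse lemma with parameters, a change of the coordinates $x,y$ that depends on $z,t$ turns $F$ into $xy-g(z,t)$, where $-g(z,t)$ is the critical value of $F(\cdot,\cdot,z,t)$. In particular $g(z,0)=z^r$. By Weierstrass preparation, $g$ is a unit times a monic polynomial of degree $r$ in $z$, and we absorb the unit into $y$. Up to sign, $\omega$ is the Poincar\'e residue of $dx\wedge dy\wedge dz\wedge dt/(xy-g)$.
\end{proof}

\subsection{Coordinates along a divisor}

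Functions on $X$ and their pullbacks to $Y$ are denoted by the same letters.

\begin{lemma}\label{lem:E}
Let $x,y,z,t$ be as in Lemma~\ref{lem:X} and let $E\subset Y$ be a prime divisor over $P$. There are analytic coordinates $s,u,w$ on $Y$, centered at a smooth point $Q$ of $Y$ lying on $E$, such that $E=(s=0)$ and
\begin{equation}\label{eq:coords}
t=s^m,\qquad x=\xi(s)\,(1+s^\alpha u),\qquad z=\zeta(s,u)+s^\beta w.
\end{equation}
Here $\xi\ne0$ and $\zeta$ are holomorphic germs, and $m\ge1$ and $\alpha,\beta\ge0$ are integers. Moreover,
\[
a_E(X)=\alpha+\beta+m-1\ge\alpha+\beta.
\]
\end{lemma}

\begin{proof}
Start at a point of $E$ where $Y$ and $E$ are smooth and where each of $t$ and $x$ is a unit times a power of a local equation $s$ of $E$. Since $t$ vanishes on $E$, we can multiply $s$ by a unit so that $t=s^m$ with $m\geq1$. Complete $s$ to coordinates $s,u,w$. Note that $dx\wedge dz\wedge dt$ is not identically zero, because $\varphi$ is birational.

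Expand $x$ in powers of $s$, with functions of $u,w$ as coefficients. Since $dx\wedge dt\neq0$, some coefficient is nonconstant. Stopping at the first one, we get $x=\xi(s)+s^eu'$ with $u'|_E$ nonconstant. We move to a nearby point of $E$ at which $d(u'|_E)\ne0$, and there we choose new coordinates $s,u,w$ with $u=u'$.

Expand $z$ in the same way in the new coordinates. Since $dx\wedge dz\wedge dt\ne0$, some coefficient depends on $w$. Stopping at the first one, we get $z=\zeta(s,u)+s^\beta w'$, where $\partial w'/\partial w$ is nonzero at some nearby point $Q\in E$. Near $Q$ we take $w=w'$. Subtracting constants from $u$ and $w$ so that they vanish at $Q$ only changes $\xi$ and $\zeta$.

Now $x=\xi+s^eu$ is a unit times $s^\gamma$, where $\gamma=v_E(x)$. Hence so is $\xi=x|_{u=0}$, and $s^\gamma$ divides $\partial x/\partial u=s^e$. Putting $\alpha:=e-\gamma$ and taking $s^\gamma u/\xi$ as the new $u$ gives \eqref{eq:coords}. Finally,
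\[
\varphi^*\omega=\frac{m\,s^{\alpha+\beta+m-1}}{1+s^\alpha u}\,du\wedge dw\wedge ds,
\]
and $1+s^\alpha u$ is a unit at $Q$.
\end{proof}

\section{Local inequalities}

\subsection{Main inequality}

\begin{theorem}\label{thm:divisor}
Let $D_1,D_2$ be effective Cartier divisors through the $cA_k$-point $P\in X$ with no common component. Then every prime divisor $E$ over $P$ satisfies
\[
(k+1)\,a_E(X)^2\,\mult_P(D_1\cdot D_2)\ \ge\ 4\min\{v_E(D_1),v_E(D_2)\}^2.
\]
\end{theorem}

For the proof, put
\[
a:=a_E(X),\qquad d:=\mult_P(D_1\cdot D_2),\qquad \lambda:=\min\{v_E(D_1),v_E(D_2)\}.
\]
Choose $t$ general enough for both Lemma~\ref{lem:mult} and Lemma~\ref{lem:X}, and take the coordinates of Lemma~\ref{lem:E}. Through $\varphi^*$, we regard the elements of $R$ as power series in $s,u,w$.

Fix a positive integer $M$, and let
\[
\Lambda:=\{(i,j,l)\in\mathbb Z_{\ge0}^3\mid i+j\le M,\ l\le k\},\qquad N:=|\Lambda|=r\binom{M+2}{2}.
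\]
The $N$ monomials $u^iw^{rj+l}$ with $(i,j,l)\in\Lambda$ are distinct. For $F\in\CC[[s,u,w]]$, let $[F]\in\CC[[s]]^\Lambda$ be the column of the coefficients of these monomials in $F$. The map $F\mapsto[F]$ is $\CC[[s]]$-linear. We study the $N\times N$ determinant
\[
\Delta:=\det\bigl([x^iy^jz^l]\bigr)_{(i,j,l)\in\Lambda}\in\CC[[s]].
\]

\begin{lemma}\label{lem:upper}
We have $\ord_s\Delta\le aN\left(\dfrac{rM}{3}+\dfrac k2\right)$.
\end{lemma}

\begin{proof}
The set $\Lambda$ is stable under decreasing $i$, and $\xi\in\CC[[s]]$. So replacing each $x^iy^jz^l$ by $(x-\xi)^iy^jz^l$ is a unitriangular column operation, and it does not change $\Delta$.

By \eqref{eq:coords}, $z$ and $y=g(z,t)/x$ are polynomials in $w$ of degrees $1$ and $r$, with leading coefficients $s^\beta$ and $s^{r\beta}/x$. Also $x-\xi=\xi s^\alpha u$. Therefore
\[
(x-\xi)^iy^jz^l=\frac{\xi^{\,i-j}\,s^{\alpha i+\beta(rj+l)}}{(1+s^\alpha u)^j}\;u^iw^{rj+l}+(\text{terms of lower degree in }w).
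\]
Apart from $u^iw^{rj+l}$, every monomial in $u,w$ that occurs here has either a lower degree in $w$, or the same degree in $w$ and a higher degree in $u$. Order $\Lambda$ by decreasing $rj+l$, breaking ties by increasing $i$. The matrix is then triangular, with diagonal entries $\xi^{\,i-j}s^{\alpha i+\beta(rj+l)}$.

The numbers $i$, $j$ and $M-i-j$ play symmetric roles, so each has average $M/3$ over $\Lambda$. The average of $l$ is $k/2$. Hence the powers of $\xi$ cancel in the product of the diagonal entries, and
\[
\ord_s\Delta=N\left(\alpha\,\frac M3+\beta\Bigl(\frac{rM}3+\frac k2\Bigr)\right).
\]
The claim follows since $\alpha\ge0$ and $\alpha+\beta\le a$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every positive integer $L$, we have $\ord_s\Delta\ge\lambda\left(LN-d\dbinom{L+2}{3}\right)$.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be local equations of $D_1,D_2$, and let $I:=(f_1,f_2)\subset R$. By Lemma~\ref{lem:mult}, there are $b_1,\dots,b_d\in R$ whose classes span $R/(I+tR)$ over $\CC$. As $R/I$ is complete, they generate $R/I$ over $\CC[[t]]$. Applying this to $R/I,\ I/I^2,\dots,I^{L-1}/I^L$ in turn, we can write every element of $R$ as an element of $I^L$ plus a $\CC[[t]]$-linear combination of the elements
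\begin{equation}\label{eq:list}
b_h\,f_1^pf_2^q,\qquad 1\le h\le d,\quad p,q\geq 0,\quad p+q<L.
\end{equation}

Write each $x^iy^jz^l$ in this form and expand $\Delta$ multilinearly. Since $t=s^m$, this expresses $\Delta$ as a finite $\CC[[s]]$-linear combination of determinants $\det([G_1],\dots,[G_N])$, where each $G_\nu$ is either in $I^L$ or on the list \eqref{eq:list}. If such a determinant is nonzero, no member of the list is used twice.

Both $f_1$ and $f_2$ are divisible by $s^\lambda$. So a column coming from $I^L$ is divisible by $s^{\lambda L}$. The column $[b_hf_1^pf_2^q]$ is divisible by $s^{\lambda(p+q)}$, and this exponent falls short of $\lambda L$ by $\lambda(L-p-q)$. The total shortfall in a nonzero determinant is thus at most
\[
\lambda d\sum_{p+q<L}(L-p-q)=\lambda d\binom{L+2}{3},
\]
so its order is at least $\lambda LN-\lambda d\binom{L+2}{3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisor}]
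Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
\lambda\left(L-\frac dN\binom{L+2}{3}\right)\le a\left(\frac{rM}3+\frac k2\right).
\]
Take $L=\lceil M\sqrt{r/d}\,\rceil$ and let $M\to\infty$. Then $N\sim rM^2/2\sim dL^2/2$, so $\frac dN\binom{L+2}3\sim L/3$. Dividing by $M$ and passing to the limit, we obtain
\[
\frac23\,\lambda\sqrt{\frac rd}\le\frac{ar}3.
\]
Hence $4\lambda^2\le ra^2d$.
\end{proof}

\begin{remark}
The constant is sharp for every $k$, by the example in \cite[Remark~2.3]{CCO26}. On $xy=z^r+t^{2r}$, take $D_1=(x=0)$, $D_2=(y=0)$ and the exceptional divisor of the blowup with weights $(r,r,2,1)$. Then $a=2$ and $\lambda=d=r$, so equality holds in Theorem~\ref{thm:divisor}.
\end{remark}

\subsection{\texorpdfstring{Mobile linear systems at $cA_k$-points}{Mobile linear systems at cA\_k-points}}

\begin{theorem}[= Theorem~\ref{thm:intro}]\label{thm:main}
Let $k\ge0$, and assume that a $cA_k$-point $P\in X$ is a non-canonical center of $(X,\frac1n\mathcal M)$, where $\mathcal M$ is a mobile linear system of Cartier divisors and $n\in\mathbb Q_{>0}$. Then two general members $D_1,D_2$ of $\mathcal M$ satisfy
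\[
\mult_P(D_1\cdot D_2)>\frac{4}{k+1}\,n^2.
\]
\end{theorem}

\begin{proof}
Choose a prime divisor $E$ over $P$ with $v_E(D)>na$ for all $D\in\mathcal M$, where $a=a_E(X)$. We have $a\ge0$ by Lemma~\ref{lem:E}, so $D_1$ and $D_2$ pass through $P$. They have no common component, because $\mathcal M$ is mobile. By Theorem~\ref{thm:divisor},
\[
(k+1)\,a^2\mult_P(D_1\cdot D_2)>4n^2a^2.
\]
This strict inequality forces $a\ne0$, and we divide by $(k+1)a^2$.
\end{proof}

\begin{thebibliography}{KOPP24}

\bibitem[BP89]{BP89}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[CCO26]{CCO26}
C.-K.~Chang, J.-J.~Chen and T.~Okada, \emph{Local inequalities for $cD$ and $cE$ singularities}, arXiv:2608.28372 (2026).

\bibitem[Cor00]{Cor00}
A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000, 259--312.

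\bibitem[FJ04]{FJ04}
C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[Fuj18]{Fuj18}
K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414.

\bibitem[HB02]{HB02}
D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[KOP25]{KOP25}
I.~Krylov, T.~Okada and E.~Paemurru, \emph{Local inequalities for $cA_k$ singularities}, arXiv:2508.21676 (2025).

\bibitem[KOPP24]{KOPP24}
I.~Krylov, T.~Okada, E.~Paemurru and J.~Park, \emph{$2n^2$-inequality for $cA_1$ points and applications to birational rigidity}, Compos. Math. \textbf{160} (2024); arXiv:2205.12743.

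\bibitem[Liu18]{Liu18}
Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge Univ. Press, 1986.

\bibitem[Puk13]{Puk13}
A.~Pukhlikov, \emph{Birationally rigid varieties}, Math. Surveys Monogr. 190, Amer. Math. Soc., 2013.

\bibitem[Sal07]{Sal07}
P.~Salberger, \emph{On the density of rational and integral points on algebraic varieties}, J. Reine Angew. Math. \textbf{606} (2007), 123--147.

\end{thebibliography}

\end{document}
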